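\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title[The order of the Landau constants]{The order of the Landau constants
for algebroid multifunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ransford recently showed that, if $a_1,\dots,a_n$ are holomorphic on the unit
disk and $a_1'(0)=1$, then the roots of
\[
w^n+a_1(z)w^{n-1}+\dots+a_n(z)=0
\]
sweep out a set containing a disk of radius $1/(2^{15n}n^{6n})$. We give a
shorter proof, based on the formulas of Jensen and Poisson. It yields the
stronger estimate $L_n\ge n^{-3/2}/1728$ for the Landau constant of degree~$n$.
Consequently $L_n$ has exact order $n^{-3/2}$, as Ransford conjectured. We also
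shorten the proof of his upper bound and remove its error term.
\end{abstract}

\maketitle

\section{Introduction}

We write $D(w,s)$ for the open disk with centre $w$ and radius $s$, and put
$\DD:=D(0,1)$. The \emph{inradius} $\rho(S)$ of a set $S\subset\CC$ is the
supremum of the radii of the disks contained in $S$.

Bloch's theorem implies that $\rho(f(\DD))$ stays away from zero as $f$ ranges
over the holomorphic functions on $\DD$ with $f'(0)=1$ (see
\cite[Chapter~XII]{Co78}). The infimum is the \emph{Landau constant} $L$. By
work of Wikstr\"om \cite{Wi26} and Rademacher \cite{Ra43}, it lies between
$0.51$ and $0.5433$.

The same problem can be posed for the roots of a polynomial
\[
P(z,w)=w^n+a_1(z)w^{n-1}+\dots+a_n(z)
\]
whose coefficients are holomorphic on $\DD$. The map
\[
F(z):=\{w\in\CC:P(z,w)=0\}\quad(z\in\DD),
\]
with each root repeated according to its multiplicity, is called an
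\emph{algebroid multifunction} of degree $n$. Its \emph{image} $F(\DD)$ is the
union of the sets $F(z)$. Let $\cF_n$ consist of those $F$ of degree $n$ for
which $a_1'(0)=1$. The \emph{Landau constant of degree $n$} is
\[
L_n:=\inf\{\rho(F(\DD)):F\in\cF_n\},
\]
so that $L_1=L$.

Following earlier work of Lacasse and Ransford \cite{LR00}, Guillot and
Ransford \cite[Theorem~1]{GR05} proved by contradiction that $L_n>0$. The first
explicit estimate is the recent theorem of Ransford \cite[Theorem~1.1]{Ra26}:
\begin{equation}\label{E:oldlb}
L_n>\frac{1}{2^{15n}n^{6n}}\quad(n\ge1).
\end{equation}
His proof follows the motion of the roots in the matching distance. It treats
bounded multifunctions by Harnack's inequality, and reduces the general case to
this one by rescaling about an extremal pair of points and splitting $F$ into
multifunctions with bounded images. Our purpose is to give a simpler proof of
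\eqref{E:oldlb}. The argument in fact gives much more.

\begin{theorem}\label{T:lb}
If $n\ge1$, then
\begin{equation}\label{E:lb}
L_n\ge\frac{1}{1728\,n^{3/2}}.
\end{equation}
\end{theorem}

Since $1728<2^{15}$, this implies \eqref{E:oldlb} for every $n$. It also
confirms the conjecture, made in \cite[\S4]{Ra26}, that
$\liminf_{n\to\infty}n^{3/2}L_n>0$.

The proof consists in estimating a single quantity from both sides, namely the
area integral $T(r)$ of the Nevanlinna counting function of $F$. There is no
matching of roots, no splitting of $F$ and no rescaling, and the classical case
$n=1$ is not assumed.

Several of the ingredients have a history. As in \cite{Ra26}, the inradius
enters through a nearby omitted value $b$, for which $\log|P(\cdot,b)|$ is
harmonic. The function $T$ is a Euclidean version of the Ahlfors--Shimizu
characteristic, and \eqref{E:fmt} below is a form of Nevanlinna's first main
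theorem \cite[Chapter~1]{Ha64}. When $n=1$, the relations \eqref{E:LP} and
\eqref{E:submean} are versions of the Littlewood--Paley identity and of the
sub-mean value property of the counting function, for which see \cite{Sh87}.
Attaching to the omitted values subharmonic functions whose supports overlap
little is an idea from the potential-theoretic approach to Picard-type theorems
of Eremenko, Sodin and Lewis; see \cite{Er02} and especially \cite{BP19}.
Lastly, the weighted supremum that ends the proof is a device familiar from
Landau's proof of Bloch's theorem.

In the other direction, Ransford \cite[Theorem~1.2]{Ra26} answered a question
from \cite{GR05} and \cite[Problem~H]{BR18} by proving that, with
$\kappa:=2\pi/(9\sqrt3)$,
\begin{equation}\label{E:oldub}
L_n\le\frac{(9/2)\sqrt\kappa}
{\bigl(\sqrt{n+\kappa}-2\sqrt\kappa\bigr)^2\bigl(\sqrt{n+\kappa}+\sqrt\kappa\bigr)}
\quad(n\ge2).
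\end{equation}
The exponent in \eqref{E:lb} is therefore best possible. Combining his
construction with an average over the translates of a lattice shortens the
calculation and gives the following bound.

\begin{theorem}\label{T:ub}
If $n\ge1$, then
\begin{equation}\label{E:ub}
L_n\le\sqrt{\frac{3\pi\sqrt3}{2}}\;n^{-3/2}.
\end{equation}
\end{theorem}

This implies \eqref{E:oldub}, because the constant in \eqref{E:ub} equals
$(9/2)\sqrt\kappa$, while the denominator in \eqref{E:oldub} is at most
$n(\sqrt{n+\kappa}-\sqrt\kappa)\le n^{3/2}$.


\section{Proof of Theorem~\ref{T:lb}}

We first set up the counting function. Let $dA$ be area measure divided by
$\pi$, so that $D(w,s)$ has measure $s^2$, and let $M_r[f]$ be the mean of a
function $f$ over the circle $|z|=r$. Given an algebroid multifunction $F$ of
degree $n$, with polynomial $P$, and given $0<r<1$, define
\begin{align*}
N_r(w)&:=M_r\bigl[\log|P(\cdot,w)|^2\bigr]-\log|P(0,w)|^2\quad(w\notin F(0)),\\
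T(r)&:=\int_\CC N_r\,dA.
\end{align*}
By Jensen's formula, $N_r(w)$ is the sum of $2\log(r/|z|)$ over the zeros $z$
of $P(\cdot,w)$ in $D(0,r)$. Thus $N_r(w)$ is non-negative, is non-decreasing
in $r$, and vanishes if there are no such zeros.

We need the mean of a logarithm over a disk. The mean of $\log|\xi-\alpha|^2$
over the circle $|\xi-w|=x$ is $\log\max\{x^2,|w-\alpha|^2\}$. Integration in
polar coordinates therefore gives
\begin{equation}\label{E:mean}
\frac1{s^2}\int_{D(w,s)}\log|\xi-\alpha|^2\,dA(\xi)=
\begin{cases}
\log|w-\alpha|^2,&|w-\alpha|\ge s,\\[2pt]
\log s^2-1+\dfrac{|w-\alpha|^2}{s^2},&|w-\alpha|<s.
\end{cases}
\end{equation}
Summing over $\alpha\in F(z)$, we find that, for $w\notin F(z)$,
\begin{equation}\label{E:v}
\begin{split}
v_s(z,w)&:=\frac1{s^2}\int_{D(w,s)}\log\Bigl|\frac{P(z,\xi)}{P(z,w)}\Bigr|^2dA(\xi)\\
&\phantom{:}=\sum_{\alpha\in F(z)\cap D(w,s)}g\Bigl(\frac{|w-\alpha|^2}{s^2}\Bigr),
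\end{split}
\end{equation}
where $g(x):=x-1-\log x$. Since $g\ge0$ and $\int_0^1g(x)\,dx=1/2$, we have
\begin{equation}\label{E:vint}
v_s\ge0\quad\text{and}\quad\int_\CC v_s(z,w)\,dA(w)=\frac{ns^2}{2}.
\end{equation}
Now average the definition of $v_s(z,w)$ over $|z|=r$ and subtract its value at
$z=0$. Fubini's theorem applies because $\log|P|$ is locally bounded above, and
for $w\notin F(0)$ it yields
\begin{equation}\label{E:fmt}
\frac1{s^2}\int_{D(w,s)}N_r\,dA=N_r(w)+M_r[v_s(\cdot,w)]-v_s(0,w).
\end{equation}

The theorem will follow from two lemmas. The first uses the normalization to
bound $T$ from below.

\begin{lemma}\label{L:below}
If $F\in\cF_n$ and $0<r<1$, then $r^2/n\le T(r)<\infty$.
\end{lemma}

\begin{proof}
Put $V(z):=\sum_{\alpha\in F(z)}|\alpha|^2$. Take $s$ so large that
$F(z)\subset D(0,s)$ whenever $|z|\le r$. For these $z$, formula \eqref{E:mean}
shows that the integral of $\log|P(z,\cdot)|^2$ over $D(0,s)$ is $V(z)$ plus a
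constant. As $N_r$ vanishes outside $D(0,s)$, it follows that
\begin{equation}\label{E:LP}
T(r)=M_r[V]-V(0)<\infty.
\end{equation}
In particular $M_r[V]-V(0)\ge0$, and this is true of every algebroid
multifunction, normalized or not. Apply it to the multifunction
$F(z)+a_1(z)/n$, whose polynomial is $P(z,w-a_1(z)/n)$. The elements of $F(z)$
add up to $-a_1(z)$, so the effect is to replace $V$ by $V-|a_1|^2/n$. Hence,
by \eqref{E:LP} and Parseval's identity,
\[
T(r)\ge\frac{M_r[|a_1|^2]-|a_1(0)|^2}{n}\ge\frac{|a_1'(0)|^2r^2}{n}
=\frac{r^2}{n}.\qedhere
\]
\end{proof}

The second lemma uses the omitted values to bound $T$ from above.

\begin{lemma}\label{L:above}
If $F\in\cF_n$ and $\delta>\rho(F(\DD))$, then
\begin{equation}\label{E:above}
T(r)\le\frac{108\,n\delta}{R-r}\sqrt{T(R)}\quad(0<r<R<1).
\end{equation}
\end{lemma}

\begin{proof}
Let $U(z):=\bigcup_{\alpha\in F(z)}D(\alpha,3\delta)$, a set of measure at most
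$9n\delta^2$. Put $\theta(w):=1$ if $w\in U(0)$, and otherwise let $\theta(w)$
be the proportion of the circle $|z|=r$ on which $w\in U(z)$. Then
$0\le\theta\le1$ and, by Fubini's theorem,
\begin{equation}\label{E:theta}
\int_\CC\theta\,dA\le18n\delta^2.
\end{equation}
We shall show that, with $C:=2/(R-r)$,
\begin{equation}\label{E:local}
\int_{D(w,\delta)}N_r\,dA\le C\theta(w)\int_{D(w,3\delta)}N_R\,dA\quad(w\in\CC).
\end{equation}

For $w\in U(0)$ this is clear, since $0\le N_r\le N_R$ and $C>1$. Suppose that
$w\notin U(0)$. As $\delta>\rho(F(\DD))$, there is a point
$b\in D(w,\delta)\setminus F(\DD)$, and then
\begin{equation}\label{E:disks}
D(w,\delta)\subset D(b,2\delta)\subset D(w,3\delta).
\end{equation}
Consider $v(z):=v_{2\delta}(z,b)$ on $\DD$. The sum in \eqref{E:v} shows that
$v$ is continuous and non-negative, and that $v(z)=0$ unless $w\in U(z)$. In
particular $v(0)=0$. The integral in \eqref{E:v} shows that $v$ is subharmonic,
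because $P(z,\xi)/P(z,b)$ is holomorphic in $z$. So $v$ is dominated on
$D(0,R)$ by its Poisson integral, and on $|z|=r$ the Poisson kernel is at most
$(R+r)/(R-r)\le C$. Therefore
\[
M_r[v]\le\theta(w)\max_{|z|=r}v(z)\le C\theta(w)M_R[v].
\]
Since $N_r(b)=N_R(b)=v(0)=0$, the identity \eqref{E:fmt} says that $M_r[v]$ and
$M_R[v]$ are the means of $N_r$ and $N_R$ over $D(b,2\delta)$. In view of
\eqref{E:disks}, this proves \eqref{E:local}.

Next, as $N_R$ and $v_s$ are non-negative, \eqref{E:fmt} also gives
\begin{equation}\label{E:submean}
N_R(\xi)\le\frac{T(R)}{s^2}+v_s(0,\xi)\quad(\xi\notin F(0),\ s>0).
\end{equation}
We substitute this into \eqref{E:local} and use $\theta\le1$ in the second
term:
\[
\int_{D(w,\delta)}N_r\,dA\le
C\Bigl(9\delta^2\theta(w)\frac{T(R)}{s^2}+\int_{D(w,3\delta)}v_s(0,\xi)\,dA(\xi)\Bigr).
\]
Integrate over $w\in\CC$ and divide by $\delta^2$. By \eqref{E:theta} and
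\eqref{E:vint}, the result is
\[
T(r)\le9C\Bigl(\frac{18n\delta^2\,T(R)}{s^2}+\frac{ns^2}{2}\Bigr).
\]
The choice $s^2=6\delta\sqrt{T(R)}$ gives \eqref{E:above}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lb}]
Let $F\in\cF_n$ have an image of finite inradius, and let
$\delta>\rho(F(\DD))$. Fix $0<t<1$ and put
\[
K:=\sup_{0<r<t}(t-r)\sqrt{T(r)}.
\]
Since $T$ is non-decreasing, Lemma~\ref{L:below} shows that $K$ is finite.
Taking $r=t/2$, it also shows that $K\ge t^2/(4\sqrt n)$. On the other hand,
Lemma~\ref{L:above} with $R=(r+t)/2$ gives
\[
(t-r)^2T(r)\le432\,n\delta\,(t-R)\sqrt{T(R)}\le432\,n\delta K\quad(0<r<t),
\]
whence $K\le432\,n\delta$. Thus $\delta\ge t^2/(1728\,n^{3/2})$. Letting
$t\uparrow1$ and $\delta\downarrow\rho(F(\DD))$, we arrive at \eqref{E:lb}.
\end{proof}


\section{Proof of Theorem~\ref{T:ub}}

The construction in the following lemma is that of Ransford
\cite[Lemma~3.1]{Ra26}. We give a direct verification.

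\begin{lemma}\label{L:ub}
Let $\Lambda\subset\CC$ meet every closed disk of radius $1$, and let $t>0$. If
$\Lambda$ has exactly $k$ points in $D(0,t)$, where $0\le k<n$, then
\[
L_n\le\frac{1}{(n-k)t}.
\]
\end{lemma}

\begin{proof}
Put $E:=\Lambda\cap D(0,t)$, and take $\tau\in(0,t)$ with $E\subset D(0,\tau)$.
Let $F$ be the algebroid multifunction with polynomial
\[
P(z,w):=(w+\tau z)^{n-k}\prod_{c\in E}(w-c)+(t-\tau)^n.
\]
If $|w|\ge t$ and $z\in\DD$, then each of the $n$ linear factors has modulus
greater than $t-\tau$, so $P(z,w)\ne0$. If $w\in E$, then
$P(z,w)=(t-\tau)^n\ne0$. Thus $F(\DD)$ is disjoint from $\Lambda$, and
$\rho(F(\DD))\le1$. As $a_1'(0)=(n-k)\tau$, dividing $F$ by $(n-k)\tau$
produces a member of $\cF_n$. Hence $L_n\le1/((n-k)\tau)$, and we let
$\tau\uparrow t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ub}]
Each translate of the triangular lattice $\sqrt3(\ZZ+e^{i\pi/3}\ZZ)$ meets
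every closed disk of radius $1$. A fundamental parallelogram of the lattice has
Euclidean area $3\sqrt3/2$. Averaged over all translations by points of this
parallelogram, the number of lattice points in $D(0,t)$ is therefore
$2\pi t^2/(3\sqrt3)$. Choose $t$ so that this average is $n/3$, that is,
$t^2=\sqrt3\,n/(2\pi)$. Then some translate $\Lambda$ has $k\le n/3$ points in
$D(0,t)$, and Lemma~\ref{L:ub} gives
\[
L_n\le\frac{3}{2nt}=\sqrt{\frac{3\pi\sqrt3}{2}}\;n^{-3/2}.\qedhere
\]
\end{proof}


\section{Concluding remarks}

The proof of Theorem~\ref{T:lb} bounds $n^3\delta^2$ from below, and each
factor of $n$ has a visible source. One comes from the $n$ disks making up
$U(z)$, one from the $n$ terms in $v_s(0,\cdot)$, and one from comparing $V$
with $|a_1|^2$.

Together, the two theorems place $n^{3/2}L_n$ between $1/1728$ and $2.86$ for
all $n$. We have not tried to optimize the first of these constants. We do not
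know whether $n^{3/2}L_n$ converges as $n\to\infty$, nor whether the constant
in \eqref{E:ub} is asymptotically sharp.


\section*{AI tools declaration}
This paper, including its proofs, was produced by an AI language model.


\end{document}
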